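# Singular statistics: all correlation functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zeros of a random meromorphic function with Poisson distributed poles model the spectrum of an integrable system with a point-like impurity. We prove that their $n$-point correlation function is, for every $n$, an $n$-fold Fourier integral of one $n\times n$ determinant, and we extend the formula to perturbations of any finite rank. The behavior at large distances, and for equal residues at small distances, is found for all $n$. For the residues of a Dirichlet rectangle we correct the accepted coefficient of the level repulsion law and compute the constant in it that had been fitted to numerical data.

## I. Introduction

How the fluctuations of a quantum spectrum reflect the classical motion is one of the oldest questions of quantum chaos. Generic integrable systems are expected to have Poisson statistics [1], and chaotic ones random matrix statistics [2]. An integrable billiard with a point-like impurity [3] belongs to neither class. Its levels are the solutions of

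$$f(E)\equiv\sum_j\frac{r_j}{E-e_j}=c, \tag{1}$$

where $e_j$ are the unperturbed levels, $r_j$ are the squared eigenfunctions at the impurity, and $c$ is the inverse renormalized coupling constant. When the $e_j$ form a Poisson process, the solutions are said to have singular statistics.

Bogomolny, Gerland and Schmit [4] computed the 2-point correlation function of this model and its limiting behavior, and noted that higher correlations are accessible in principle. Bogomolny, Giraud and Schmit [5] obtained the spacing distributions, which also involve two marked levels. The same 2-point function governs large star graphs [6], for which Chabanol [7] derived a periodic-orbit expansion of the 3-point correlations. The limiting process was constructed rigorously for equal residues in [8, 9]. The form factor for several impurities was studied semiclassically in [10], and an arithmetic analogue of (1) was analyzed recently in [11]. To our knowledge, no closed expression for general $n$ has been given.

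The purpose of this paper is to prove that, for every $n$ and every $c$,

$$R_n(E_1,\dots,E_n)=\int\frac{d^n\alpha}{(2\pi)^n}\;e^{-J(\alpha)-ic\sum_a\alpha_a}\;\det\big[K_{ab}(\alpha)\big]_{a,b=1}^n . \tag{2}$$

Here $J$ and $K_{ab}$ are explicit one-dimensional integrals averaged over the residue, see Eqs. (4) and (16). The determinant comes from the orthogonality of the perturbed eigenfunctions. For $n=2$ the formula reduces to the main result of [4]. We also obtain the following results.

- The connected $n$-point function decays as the $n$-th inverse power of the distances, with a coefficient independent of the residues, Eq. (23).
- For equal residues, the density of $n$ close levels is a hyperelliptic integral, Eq. (25).
- For the Dirichlet rectangle, $R_2(\Omega)\simeq\Omega\ln^4(\Omega_0/\Omega)/(12\pi^3)$ with an explicit $\Omega_0$, Eq. (33). The coefficient given in [4, 5] is $1/(8\pi^3)$.
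- A formula of the type (2) holds for any finite number of impurities, Eq. (37).

These are statements about the random model. As in [4], their application to a particular billiard rests on the conjecture [1].

Section II sets up the formalism, and Section III illustrates it with the mean density. Equation (2) is derived in Section IV and expanded in series in Section V. Sections VI and VII treat the limiting behavior, and Section VIII treats higher rank. The estimates of the basic integrals are proved in the Appendix.

## II. General formalism

The poles form a Poisson process of unit density. The residues are positive, independent of each other and of the poles, and have a common law $d\mu(r)$ with $\langle r\rangle=1$ and all moments finite. The sum (1) is the limit of the sums over $|e_j|<W$. This limit exists almost surely: $\sum_{1<|e_j|<W}r_j/e_j$ is a martingale of bounded variance, and adding it to (1) leaves an absolutely convergent series. In the notation of [4], $c=1/v'$.

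Between neighboring poles $f$ decreases from $+\infty$ to $-\infty$, so each gap contains one level. The correlation functions are defined by

$$\Big\langle\sum g(\lambda_1,\dots,\lambda_n)\Big\rangle=\int g(E)\,R_n(E)\,d^nE, \tag{3}$$

where the sum runs over $n$-tuples of different levels. Below, $E_1,\dots,E_n$ are always distinct. The letters $C$ and $\kappa$ denote positive constants, locally uniform in $E$, and $|\alpha|=\sum_a|\alpha_a|$.

By the exponential formula for Poisson processes, the vector $\mathbf f=(f(E_1),\dots,f(E_n))$ has characteristic function $e^{-J(\alpha)}$, where

$$J(\alpha)=\lim_{W\to\infty}\int_{-W}^{W}\big\langle1-e^{ir\phi(e)}\big\rangle\,de,\qquad \phi(e)=\sum_{a=1}^n\frac{\alpha_a}{E_a-e}. \tag{4}$$

It is shown in the Appendix that

$$\operatorname{Re}J(\alpha)\ge\kappa\min\big(|\alpha|,|\alpha|^{1/n}\big). \tag{5}$$

Hence $\mathbf f$ has the continuous density $P(y)=(2\pi)^{-n}\int e^{-J-i\alpha\cdot y}\,d^n\alpha$.

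The Kac–Rice method used in [4] writes $R_n$ as the mean of $\prod_a\delta(f(E_a)-c)\,|f'(E_a)|$. One pole can occur in several of the derivatives, so direct averaging gives a term for each partition of $\{1,\dots,n\}$. To avoid this, we introduce the Loewner matrix of $-f$,

$$L_{ab}=\sum_j\frac{r_j}{(E_a-e_j)(E_b-e_j)}=
\begin{cases}-f'(E_a),&a=b,\\[2pt] -\dfrac{f(E_a)-f(E_b)}{E_a-E_b},&a\ne b.\end{cases} \tag{6}$$

It is the Gram matrix of the vectors with components $\sqrt{r_j}/(E_a-e_j)$. When all $E_a$ are levels, these vectors are the eigenfunctions and $L$ is diagonal. The product of derivatives can therefore be replaced by $\det L$, a step justified at the end of this section.

The gain is that the Cauchy–Binet formula expresses $\det L$ through different poles only. With $\xi=(e,r)$,

$$\det L=\frac1{n!}\sum_{j_1,\dots,j_n\ \mathrm{different}}D(\xi_{j_1},\dots,\xi_{j_n}),\qquad
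D(\xi_1,\dots,\xi_n)=r_1\cdots r_n\Big(\det\frac1{E_a-e_k}\Big)^2. \tag{7}$$

We use the multivariate Mecke formula ([12], Theorem 4.4). It states that the mean of a nonnegative sum over $n$ different Poisson points is obtained by adding $n$ points to the process, averaging, and integrating over the added points with the intensity $d\xi=de\,d\mu(r)$. Thus, for any function $\Phi\ge0$,

$$\langle\Phi(\mathbf f)\det L\rangle=\int\Phi(y)\,M(E,y)\,d^ny, \tag{8}$$

where

$$M(E,y)=\frac1{n!}\int d\xi_1\cdots d\xi_n\;D\;P(y-h),\qquad h_a=\sum_{k=1}^n\frac{r_k}{E_a-e_k}. \tag{9}$$

In Section IV we shall see that $M$ is finite and jointly continuous.

Let $g\ge0$ be continuous, with compact support avoiding the planes $E_a=E_b$. Put

$$S(y)=\sum_{f(\lambda_1)=y_1}\cdots\sum_{f(\lambda_n)=y_n}g(\lambda)\,\frac{\det L}{\prod_aL_{aa}}\bigg|_{E=\lambda}. \tag{10}$$

The ratio lies in $[0,1]$ by Hadamard's inequality. There are at most $(N+1)^n$ nonzero terms, where $N$ is the number of poles in a fixed interval, and each root depends continuously on $y$. By dominated convergence, $\langle S(y)\rangle$ is continuous.

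The substitution $y_a=f(E_a)$ in each gap gives

$$\int\Phi(y)S(y)\,d^ny=\int g(E)\,\Phi(\mathbf f)\det L\,d^nE .$$

By (8), $\langle S(y)\rangle=\int g\,M(E,y)\,d^nE$ for almost every $y$, and by continuity for every $y$. At $y=(c,\dots,c)$ the ratio in (10) equals one. Therefore

$$R_n(E)=M\big(E,(c,\dots,c)\big). \tag{11}$$

## III. Mean density

For $n=1$ the substitution $t=r/(E-e)$ gives

$$J(\alpha)=\pi|\alpha|,\qquad R_1=\int P(c-t)\,dt=1. \tag{12}$$

The first equality is the known fact that $f(E)$ has the Cauchy distribution of half-width $\pi$ [4, 8]. The second shows that the added pole shifts $f(E)$ by a uniformly distributed amount. In the Fourier variable this produces a factor $2\pi\delta(\alpha)$, which will reappear on the diagonal of $K$.

## IV. $n$-point correlation function

Insert in (9), for each added pole, the cutoff

$$\chi_\eta(e)=\prod_a\frac{(E_a-e)^2}{(E_a-e)^2+\eta^2}. \tag{13}$$

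The resulting function $M^\eta$ increases to $M$ as $\eta\to0$. With the cutoff $D$ is integrable, so we may substitute the Fourier integral for $P$. The factor $e^{i\alpha\cdot h}=\prod_ke^{ir_k\phi(e_k)}$ is a product over the added poles. Andréief's identity,

$$\frac1{n!}\int\det[\varphi_a(\xi_k)]\,\det[\psi_b(\xi_k)]\prod_kd\xi_k=\det\Big[\int\varphi_a\psi_b\,d\xi\Big],$$

then yields

$$M^\eta=\int\frac{d^n\alpha}{(2\pi)^n}\,e^{-J-i\alpha\cdot y}\det K^\eta,\qquad
K^\eta_{ab}=\int\frac{\chi_\eta(e)\,\langle re^{ir\phi(e)}\rangle}{(E_a-e)(E_b-e)}\,de. \tag{14}$$

To describe the limit, put $s_a=\operatorname{sgn}\alpha_a$. Let $\gamma$ be the real axis, indented so as to pass above $E_a$ if $s_a=1$ and below it if $s_a=-1$. Define

$$\bar J(\alpha)=\int_\gamma(1-e^{i\phi})\,de,\qquad \bar K_{ab}(\alpha)=\int_\gamma\frac{e^{i\phi}\,de}{(E_a-e)(E_b-e)}, \tag{15}$$

with a symmetric limit at infinity in the first integral. The Appendix shows that $J(\alpha)=\langle\bar J(r\alpha)\rangle$, and that as $\eta\to0$ the matrix $K^\eta$ in (14) may be replaced by

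$$K_{ab}=2\pi\,\delta_{ab}\,\delta(\alpha_a)\,\langle e^{ir\phi_a}\rangle+\mathcal K_{ab},\qquad
\mathcal K_{ab}=\langle r\bar K_{ab}(r\alpha)\rangle,\qquad \phi_a=\sum_{b\ne a}\frac{\alpha_b}{E_b-E_a}. \tag{16}$$

It also shows that the limit is continuous in $(E,y)$. Together with (11), this proves Eq. (2).

The precise meaning of (2) is obtained by integrating out the $\delta$-functions:

$$\boxed{\;R_n(E)=\sum_{B\subset\{1,\dots,n\}}\int\prod_{b\in B}\frac{d\alpha_b}{2\pi}\;e^{-J(\alpha)-ic\sum_b\alpha_b}\;\det[\mathcal K_{ab}]_{a,b\in B}\prod_{a\notin B}\langle e^{ir\phi_a}\rangle\;} \tag{17}$$

In each term $\alpha_a=0$ for $a\notin B$, and the empty set contributes 1. All the integrals converge absolutely. If all nonzero $\alpha_b$ have the same sign, the contour can be closed in a half-plane without singularities, so $\mathcal K_{ab}=0$ for $a,b\in B$. In particular, sets $B$ with one element do not contribute.

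For equal residues, $\mathcal K$ is the Hessian of $J$ in each orthant. Take $n=2$ and $\omega=E_1-E_2$. For $\alpha_1\alpha_2<0$, the second derivatives computed in the Appendix of [4] give

$$\det\mathcal K=\frac{4\pi^2}{\omega^2}\,e^{2i(\alpha_1-\alpha_2)/\omega}\,\big[J_0^2(x)+J_1^2(x)\big],\qquad x=\frac{2\sqrt{-\alpha_1\alpha_2}}{\omega}, \tag{18}$$

where $J_0$ and $J_1$ are Bessel functions. Equation (17) then becomes the formula of [4], where this combination was reached through an integration by parts.

An interval containing $N$ poles contains at most $N+1$ levels, so the number of levels has all exponential moments. The inclusion–exclusion series for gap and counting probabilities therefore converge absolutely, and (17) determines the whole distribution of the levels.

## V. Series expansions

For fixed signs $s_a$, the functions (15) are entire in $\alpha$. Their Taylor coefficients are integrals of $\prod_b(E_b-e)^{-m_b}$, where $m=(m_1,\dots,m_n)$ is a multi-index. Close the contour above and below and take the half-sum. The integral equals $-\pi iG_m$, where $G_m$ is the sum of the residues at the points $E_a$ weighted by $s_a$. With $w_{ab}=1/(E_a-E_b)$,

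$$G_m=\sum_{a:\,m_a\ge1}s_a(-1)^{m_a}\sum_{l}\ \prod_{b\ne a}\frac{(m_b)_{l_b}}{l_b!}\,w_{ba}^{\,m_b+l_b}. \tag{19}$$

The inner sum is over $l_b\ge0$ with $\sum_{b\ne a}l_b=m_a-1$, and $(m)_l$ is the rising factorial. Consequently

$$J=\pi i\sum_{m\ne0}\langle r^{|m|}\rangle\frac{(i\alpha)^m}{m!}\,G_m,\qquad
\mathcal K_{ab}=-\pi i\sum_m\langle r^{|m|+1}\rangle\frac{(i\alpha)^m}{m!}\,G_{m+1_a+1_b}, \tag{20}$$

where $1_a$ is the unit multi-index. These series converge for bounded residues and are asymptotic in general. The polynomial $G_m$ has degree $|m|-1$ in $w$, and the first terms are

$$J=\pi|\alpha|+O(w),\qquad \mathcal K_{ab}=-\pi i\,(s_a-s_b)\,w_{ab}+O(w^2)\quad(a\neq b),\qquad \mathcal K_{aa}=O(w^2). \tag{21}$$

If all signs agree, then $G_m=0$ for $|m|\ge2$, and $J=\pi|\alpha|$ exactly.

Substituting (20) in (17) gives the complete large-distance expansion of $R_n$. To justify this, replace $E$ by $\Lambda E$ with $\Lambda\to\infty$. Then

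$$J(\alpha;\Lambda E)=\Lambda\, J(\alpha/\Lambda;E),\qquad \mathcal K(\alpha;\Lambda E)=\Lambda^{-1}\mathcal K(\alpha/\Lambda;E).$$

By (5), $\operatorname{Re}J(\alpha;\Lambda E)\ge\kappa|\alpha|^{1/n}$ for $|\alpha|,\Lambda\ge1$. The region $|\alpha|>\Lambda^{1/3}$ therefore contributes less than any power of $1/\Lambda$.

By the polynomial bounds (A1), the Taylor remainders of $\bar J$ and $\bar K$ after order $p\ge1$ are at most $C_p|\alpha|^{p+1}$ on a whole orthant. They can thus be averaged over $r$. For $|\alpha|\le\Lambda^{1/3}$, the integrand is then $e^{-\pi|\alpha|-ic\sum\alpha_b}$ times an expansion in $1/\Lambda$ whose coefficients and remainder are polynomially bounded in $\alpha$. This expansion may be integrated term by term.

## VI. Limiting behavior

### Large distances

The connected functions $R^c$ are defined by $R_n=\sum\prod_AR^c_{|A|}(E_A)$, where the sum is over the partitions of $\{1,\dots,n\}$ into blocks $A$. Let $n\ge2$. Regard the $w_{ab}=-w_{ba}$ as independent variables, and associate with each monomial the graph that has an edge $ab$ for each factor $w_{ab}$.

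Set to zero all $w_{ab}$ joining a set $A$ to its complement. By (19), $J$ splits into two parts and $K$ becomes block diagonal. The series for every correlation function then factorizes, so the series for $R_n^c$ vanishes. Hence $R_n^c$ contains only connected graphs. Products over two or more blocks contain only disconnected graphs. It follows that $R_n^c$ is exactly the sum of the connected monomials of (17).

By (21), the determinant in the term $B$ has degree at least $|B|$. An index $l\notin B$ occurs only in the factor

$$\langle e^{ir\phi_l}\rangle=1+i\sum_{b\in B}\alpha_bw_{bl}+\cdots,$$

which must supply at least one edge. So a connected monomial has degree at least $n$. At degree $n$ its graph is a single cycle on $B$, with every other vertex attached by one edge.

If $|B|\ge3$, no edge is repeated, and the monomial has only simple poles on the planes $E_a=E_b$. The set $B=\{a,b\}$ contributes

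$$w_{ab}^2\int_{\alpha_a\alpha_b<0}d\alpha_a\,d\alpha_b\;e^{-\pi|\alpha|-ic(\alpha_a+\alpha_b)}\prod_{l\ne a,b}i\,(\alpha_aw_{al}+\alpha_bw_{bl}). \tag{22}$$

At $E_a=E_b$, each factor $i(\alpha_a+\alpha_b)$ acts as $-d/dc$. The coefficient of the double pole is therefore

$$2\prod_{l\ne a,b}w_{la}\;\frac{d^{\,n-2}}{dc^{\,n-2}}\,\frac1{\pi^2+c^2}.$$

These coefficients determine the whole term of degree $n$. Indeed, a symmetric rational function whose only poles are simple ones on the planes $E_a=E_b$ is an antisymmetric polynomial divided by the Vandermonde determinant. It is thus a polynomial, and it vanishes if its degree is negative.

The symmetric function $\sum_a\partial_{E_a}\prod_{b\ne a}w_{ba}$ has the double-pole coefficients $2\prod_{l\ne a,b}w_{la}$. We conclude that

$$\boxed{\;R_n^c(\Lambda E)=\frac1{\Lambda^{n}}\Big(\frac{d^{\,n-2}}{dc^{\,n-2}}\frac1{\pi^2+c^2}\Big)\sum_{a=1}^n\frac{\partial}{\partial E_a}\prod_{b\ne a}\frac1{E_b-E_a}+O(\Lambda^{-n-1}).\;} \tag{23}$$

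The leading term does not depend on the law of the residues. For $n=2$ it is the tail $2/[(\pi^2+c^2)\,\omega^2]$ found in [4].

### Small distances

Let $r_j=1$ and $n\ge2$. It was observed in [4] that two close levels are produced by three close poles. We prove the corresponding statement for all $n$.

Take a continuous $g$ supported in $[-1,1]^n$, and consider $\langle\sum g(\lambda/\epsilon)\rangle$ as $\epsilon\to0$. Put $\beta=1/(n+3)$ and $\delta=\epsilon^{1-\beta}$, and let $N$ be the number of poles in $[-\delta,\delta]$. Configurations with $N\ge n+2$ contribute $O(\delta^{n+2})=o(\epsilon^{n+1})$.

The sum $f_{\rm out}$ over the other poles is independent of the inner ones and monotonic on $[-\epsilon,\epsilon]$. Every cumulant of $\delta f_{\rm out}(\pm\epsilon)$ stays bounded, and hence so does every moment. Apart from an event whose probability is smaller than any power of $\epsilon$, we thus have $|f_{\rm out}|\le\epsilon^{-1+\beta/2}$ on $[-\epsilon,\epsilon]$. In the variables $x=E/\epsilon$ and $z_k=e_k/\epsilon$, Eq. (1) becomes

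$$\sum_{k=1}^N\frac1{x-z_k}=O(\epsilon^{\beta/2}),\qquad |x|\le1,\quad N\le n+1. \tag{24}$$

Suppose that (24) has $n$ roots in $[-1,1]$. At least $n-1$ poles lie between them. At the leftmost root, the poles on its right contribute at most $-1/2$. For small $\epsilon$ there must therefore be a pole on its left within distance $4(n+1)$. The same holds on the other side. Hence $N=n+1$, and all $z_k$ lie in a fixed interval.

The ordered poles have probability density $e^{-2\delta}\epsilon^{n+1}$, and the roots converge to the critical points $x_1,\dots,x_n$ of $Q(x)=\prod_k(x-z_k)$. By dominated convergence, $\epsilon^{-1}R_n(\epsilon x)$ converges weakly to the density $A_n(x)$ of these critical points under the Lebesgue measure on the ordered poles.

To compute $A_n$, write

$$Q(x)=(n+1)\,\big(U(x)-t\big),\qquad U(x)=\int_0^x\prod_{a=1}^n(u-x_a)\,du .$$

The Jacobian from the roots of a monic polynomial to its coefficients is the Vandermonde determinant $\Delta$. Applying this to $Q$ and to $U'$ gives

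$$|\Delta(z)|\,d^{n+1}z=\frac{(n+1)^{n+1}}{n!}\,|\Delta(x)|\,d^nx\,dt .$$

Moreover,

$$\Delta(z)^2=\prod_k|Q'(z_k)|=(n+1)^{2n+1}\prod_a|t-U(x_a)| .$$

All roots of $Q$ are real and distinct exactly when $t_-<t<t_+$. Here $t_-$ is the largest local minimum of $U$ and $t_+$ is its smallest local maximum. Thus, in the sense of weak convergence,

$$\boxed{\;\frac{R_n(\epsilon x)}{\epsilon}\to A_n(x)=\frac{\sqrt{n+1}}{n!}\prod_{a<b}|x_a-x_b|\int_{t_-}^{t_+}\frac{dt}{\sqrt{\prod_a|t-U(x_a)|}}\,,\;} \tag{25}$$

with $A_n=0$ when $t_-\ge t_+$.

For $n=2$ the integral equals $\pi$, which gives the slope $\pi\sqrt3/2$ of [4]. For three levels with consecutive spacings $d_1>d_2$,

$$A_3=\frac{4\,d_2(d_1+d_2)}{\sqrt{3d_1(d_1+2d_2)}}\;\mathbf K\!\left(\sqrt{\frac{d_2^3(d_2+2d_1)}{d_1^3(d_1+2d_2)}}\right), \tag{26}$$

where $\mathbf K$ is the complete elliptic integral of the first kind as a function of the modulus.

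The function $A_n$ is homogeneous of degree one for every $n$, whereas for the Gaussian orthogonal ensemble the degree is $n(n-1)/2$. For $n\ge4$ it vanishes on an open set. If four consecutive levels form two sufficiently tight pairs, $t$ would have to lie in two disjoint short intervals. The excluded patterns correspond to real-rooted polynomials without a real-rooted primitive, whose existence is known (see [13]).

## VII. Dirichlet boundary conditions

For an impurity at a generic point of a Dirichlet rectangle, the residues are modeled by $r=4\sin^2\theta_1\sin^2\theta_2$ with independent uniform angles [4]. Their density is

$$p(r)=\frac{\mathbf K(\sqrt{1-r/4})}{\pi^2\sqrt r}\le C\,\frac{\ell(r)}{\sqrt r},\qquad \ell(r)=\ln\frac8r,\qquad 0<r<4, \tag{27}$$

and it is decreasing. For this problem the positive representation (9) is the most convenient one.

Take $E_{1,2}=\mp\Omega/2$ and put

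$$t_k=\frac{E_2-e_k}{E_1-e_k},\qquad z=\frac\Omega4(h_1+h_2),\qquad \zeta=\frac\Omega4(h_2-h_1).$$

The definition of $h$ in (9) becomes

$$r_1t_1+r_2t_2=r_1+r_2-2\zeta+2z,\qquad \frac{r_1}{t_1}+\frac{r_2}{t_2}=r_1+r_2-2\zeta-2z .$$

Multiplying these equations gives

$$\Big(\frac{t_1-t_2}{t_1+t_2}\Big)^2=1+\frac{r_1r_2}{z^2-(r_1-\zeta)(r_2-\zeta)}.$$

For almost every $h$ there are two real solutions if the right side is positive, and none otherwise. The ratio of $D$ to the Jacobian $|\partial h/\partial e|$ is $|t_1-t_2|/|t_1+t_2|$. Hence $R_2(\Omega)=\langle\nu(z,\zeta)\rangle$ exactly, where

$$\nu(z,\zeta)=\iint p(r_1)p(r_2)\operatorname{Re}\sqrt{1+\frac{r_1r_2}{z^2-(r_1-\zeta)(r_2-\zeta)}}\;dr_1\,dr_2 . \tag{28}$$

The average is taken with $h_a=c-f(E_a)$, that is,

$$z=\frac{\Omega Y}2,\qquad Y=c-\frac{f(E_1)+f(E_2)}2,\qquad \zeta=\frac{\Omega^2}4L_{12}. \tag{29}$$

We first show that $\zeta$ can be neglected. Uniformly in the real number $x_0$,

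$$\int_0^b\ell(x)\,|x-x_0|^{-1/2}\,dx\le C\sqrt b\,\ell(b),\qquad 0<b\le4 .$$

The integrand of (28) is at most

$$p(r_1)p(r_2)+C\,\ell(r_1)\ell(r_2)\,|r_2-\zeta|^{-1/2}\,|r_1-x_0|^{-1/2},\qquad x_0=\zeta+\frac{z^2}{r_2-\zeta}.$$

So the region $\min(r_1,r_2)<b$ contributes at most $C\sqrt b\,\ell(b)$, for all $z$ and $\zeta$. In particular, $\nu$ is bounded.

Let $0<\zeta<1/2$. Discard the region $\min r_k<2\zeta$ from $\nu(z,\zeta)$ and the region $\min r_k<\zeta$ from $\nu(z,0)$. In the first integral put $r_k=x_k+\zeta$. Both integrals now run over $x_k>\zeta$, $x_1x_2<z^2$. The first has the integrand

$$p(x_1+\zeta)\,p(x_2+\zeta)\,\frac{\sqrt{z^2+\zeta(x_1+x_2+\zeta)}}{\sqrt{z^2-x_1x_2}},$$

and the second has the same integrand with $\zeta=0$.

The numerators differ by at most $\sqrt{2\zeta}\,(\sqrt{x_1}+\sqrt{x_2})$. Since $p(x_1+\zeta)\le C\ell(\zeta)/\sqrt{x_1}$ and

$$\int_0^{z^2/x_2}\frac{\sqrt{x_2}\;dx_1}{\sqrt{x_1(z^2-x_1x_2)}}=\pi,$$

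this difference costs at most $C\sqrt\zeta\,\ell(\zeta)$.

Next, $\int_0^Xp(x)\sqrt{X/(X-x)}\,dx$ is bounded uniformly in $X$. As $p$ is decreasing, removing the shifts in its arguments costs at most

$$C\int_\zeta^\infty\big(p(x)-p(x+\zeta)\big)\,dx=C\int_\zeta^{2\zeta}p(x)\,dx .$$

Altogether,

$$|\nu(z,\zeta)-\nu(z,0)|\le C\sqrt\zeta\,\ell(\zeta),\qquad 0<\zeta<\tfrac12. \tag{30}$$

Outside an event of probability at most $2\Omega$, there is no pole in $[-\Omega,\Omega]$. Then $0<\zeta\le\Omega^2\Sigma/3$, where $\Sigma=\sum_jr_j/e_j^2$. We have $\operatorname{Prob}(\Sigma>t)\le Ct^{-1/2}$: either some pole has $|e_j|<t^{-1/2}$, or Markov's inequality applies to the sum over the others.

Each range $2^{-k-1}<\zeta\le2^{-k}$ therefore contributes $O(k\Omega)$ to the mean of (30). The ranges $\zeta\le\Omega^2$ and $\zeta\ge1/2$ contribute $O(\Omega|\ln\Omega|)$. Summing over $k\le2\log_2(1/\Omega)$, we obtain

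$$R_2(\Omega)=\langle\nu(z,0)\rangle+O(\Omega\ln^2\Omega)=\Omega\int_0^{\pi/2}p_V(\Omega\sin\theta)\,d\theta+O(\Omega\ln^2\Omega), \tag{31}$$

where $p_V$ is the density of $V=2\sqrt{r_1r_2}/|Y|$.

Since $J=\pi|\alpha|$ when the signs agree, $Y$ has exactly the Cauchy distribution with center $c$ and half-width $\pi$. It is independent of $r_1$ and $r_2$. For $|\operatorname{Re}s|<1$,

$$\langle V^{-s}\rangle=8^{-s}\left(\frac{\Gamma(\frac{1-s}2)}{\sqrt\pi\,\Gamma(1-\frac s2)}\right)^{4}\frac{(\pi+ic)^s+(\pi-ic)^s}{2\cos(\pi s/2)}. \tag{32}$$

This function decays exponentially on vertical lines, and its only pole with $0\le\operatorname{Re}s\le2$ is at $s=1$. For $s=1-\delta$ it equals

$$\frac4{\pi^4\delta^5}\Big(\frac{\Omega_0}2\Big)^{\delta}\big(1+O(\delta^2)\big),$$

with $\Omega_0$ as defined below. Moving the contour of the inverse Mellin transform to $\operatorname{Re}s=2$ gives

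$$p_V(v)=\frac1{6\pi^4}\ln^4\frac{\Omega_0}{2v}+O(\ln^2v),\qquad v\to0 .$$

Inserting this in (31) and using $\int_0^{\pi/2}\ln\sin\theta\,d\theta=-\frac\pi2\ln2$, we find

$$\boxed{\;R_2(\Omega)=\frac{\Omega}{12\pi^3}\ln^4\frac{\Omega_0}{\Omega}+O(\Omega\ln^2\Omega),\qquad
\Omega_0=\frac{256}{\sqrt{\pi^2+c^2}}\exp\Big(\frac c\pi\arctan\frac c\pi\Big).\;} \tag{33}$$

This confirms the power of the logarithm predicted in [4], but not the coefficient $1/(8\pi^3)$. That estimate cuts off each of the four angles separately, at one end of its range. In fact both ends contribute, and the cutoff acts on the product of the four sines. These two effects give the factor $2^4/4!=2/3$. For $c=1$, Eq. (33) gives $\Omega_0\approx85.65$. The value $52.25$ in [4] was fitted with the other coefficient.

## VIII. General case

For $k$ impurities, or any perturbation of rank $k$, Eq. (1) is replaced by

$$\det\big(F(E)-\hat c\big)=0,\qquad F(E)=\sum_j\frac{v_jv_j^\dagger}{E-e_j}. \tag{34}$$

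The $v_j$ are independent copies of a nonzero random vector $v$ in $\mathbb R^k$ or $\mathbb C^k$ with all moments finite. The coupling matrix $\hat c$ belongs to the corresponding space $\mathcal H$ of real symmetric or Hermitian matrices. We give $\mathcal H$ the scalar product $\operatorname{tr}XY$ and denote its real dimension by $q$. A level is counted with the dimension of the null space of $F-\hat c$.

We assume that no nonzero $T\in\mathcal H$ satisfies $v^\dagger Tv=0$ almost surely. This holds whenever $v$ has a density, for example for the independent components $2\sin\theta\sin\theta'$ that model the Dirichlet rectangle.

For unit vectors $u_1,\dots,u_n$, the Gram matrix (6) becomes

$$L_{ab}=\sum_j\frac{(u_a^\dagger v_j)(v_j^\dagger u_b)}{(E_a-e_j)(E_b-e_j)}.$$

The Fourier variables are now matrices $T_a\in\mathcal H$. With $\alpha_a=v^\dagger T_av$, define

$$J=\langle\bar J(\alpha)\rangle,\qquad
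K_{ab}=\Big\langle(u_a^\dagger v)(v^\dagger u_b)\big[2\pi\delta_{ab}\,\delta(\alpha_a)\,e^{i\phi_a}+\bar K_{ab}(\alpha)\big]\Big\rangle. \tag{35}$$

The Cauchy–Binet, Mecke and Andréief formulas apply as before. For fixed $u$, the distribution of the matrices $Y_a=F(E_a)$, weighted by $\det L$, has the density

$$M(E,Y,u)=\int\prod_a\frac{dT_a}{(2\pi)^q}\;e^{-J-i\sum_a\operatorname{tr}T_aY_a}\,\det K. \tag{36}$$

By the last paragraph of the Appendix, $M$ is jointly continuous. As a polynomial of fixed degree in $u$ and $\bar u$, $\det L$ is a linear combination of its values at finitely many fixed $u$. We may therefore also let $u$ depend on $Y$.

Let $d\sigma(X)$ be the surface measure on the hypersurface $\det X=0$ in $\mathcal H$, and let $u(X)$ be the unit null vector of $X$. The unit normal to this hypersurface is $uu^\dagger$, which has trace one. Hence the $k$-to-one map $(X,t)\mapsto\hat c+X+t\mathbb 1$ has Jacobian one.

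Define $S(t_1,\dots,t_n)$ as in (10), with two changes. The sum now runs over the points where $X_a=F(\lambda_a)-\hat c-t_a\mathbb 1$ is singular, and over orthonormal bases of null vectors $u_a$. Each term carries an extra factor $\psi(X_1,\dots,X_n)$, where $0\le\psi\le1$ is continuous with compact support. This factor keeps the $\lambda_a$ away from the poles.

Between poles, the eigenvalues of $F$ are strictly decreasing, with derivatives $-L_{aa}$. The change of variables used in Section II therefore gives, for almost every $t$,

$$\langle S(t)\rangle=\int g(E)\,d^nE\int\prod_ad\sigma(X_a)\;\psi(X)\,M\big(E,\hat c+X+t\mathbb 1,u(X)\big).$$

The right side is continuous in $t$. On the left there are at most $(k(N+1))^n$ terms, the roots depend continuously on $t$, and the $L_{aa}$ are bounded below in each realization. For $a\ne b$,

$$L_{ab}=-\frac{t_a-t_b}{\lambda_a-\lambda_b}\,u_a^\dagger u_b\to0\qquad(t\to0).$$

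Thus $\langle S(t)\rangle\to\langle\sum g\psi\rangle$ as $t\to0$. Letting $\psi$ increase to 1, we obtain for almost all distinct $E_a$

$$\boxed{\;R_n(E)=\int\prod_ad\sigma(X_a)\int\prod_a\frac{dT_a}{(2\pi)^q}\;e^{-J-i\sum_a\operatorname{tr}T_a(\hat c+X_a)}\,\det\big[K_{ab}\big]_{u=u(X)}.\;} \tag{37}$$

The inner integral is performed first and is nonnegative. The determinant has size $n$ whatever the rank. For $k=1$, $d\sigma$ is the unit mass at $X=0$, and (37) reduces to (2).

## IX. Conclusion

The orthogonality of eigenfunctions allows the Jacobian in the Kac–Rice formula to be replaced by a Gram determinant, and averaging over Poisson poles preserves the determinant. This gives all correlation functions of singular statistics, for any coupling and any finite rank.

For one impurity, the leading large-distance term of each connected function depends only on the coupling constant. At small distances the residues matter. Equal residues give the hyperelliptic law (25), while the small residues of the Dirichlet problem give the logarithmic law (33). The limiting behavior of (37) for $k>1$ has not been studied here.

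## Appendix

**Upper bounds.** Let the indentations of $\gamma$ be semicircles of radius $\rho=\rho_0/(1+|\alpha|)$, with $\rho_0$ small. If $\alpha_a=0$, either side may be chosen. In the half-disk at $E_a$, the term $\alpha_a/(E_a-e)$ has nonnegative imaginary part. The other terms of $\phi$ have imaginary parts $O(\rho|\alpha|)$.

Hence $|e^{i\phi}|\le C$ on $\gamma$ and in the half-disks. The real axis in (4) can therefore be deformed into $\gamma$, which gives $J(\alpha)=\langle\bar J(r\alpha)\rangle$. Using $|1-e^{i\phi}+i\phi|\le\phi^2/2$ for large real $e$, we also get

$$|\bar J|\le C(1+|\alpha|)^2,\qquad |\bar K_{ab}|\le C(1+|\alpha|). \tag{A1}$$

**Lower bound.** The function $\operatorname{Re}\bar J=\int(1-\cos\phi)\,de$ is continuous, and positive for $\alpha\ne0$. Near zero it equals $\pi|\alpha|+O(|\alpha|^2)$, by the Taylor series of (15).

For large $|\alpha|$, fix $x_0\ge1$ with all $|E_a|\le x_0/2$, and let $m(x)$ be the maximum of $|\phi|$ on $[x,2x]$, for $x\ge x_0$. On this interval the denominator $\prod_a(E_a-e)$ of $\phi$ is comparable to $x^n$ in modulus. The numerator is a polynomial of degree less than $n$ whose largest coefficient has modulus at least $\kappa|\alpha|$. All norms on such polynomials are equivalent, so after rescaling the interval to $[1,2]$ we find

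$$m(x)\ge\kappa|\alpha|\,x^{-n},\qquad \int_x^{2x}\phi^2\,de\ge\kappa\,x\,m(x)^2 .$$

The function $m$ is continuous, exceeds 1 at $x_0$, and tends to zero. Thus $m(x)=1$ at some $x\ge(\kappa|\alpha|)^{1/n}$. On that interval $1-\cos\phi\ge\phi^2/3$. This proves (5) for $\bar J$. Replacing $\alpha$ by $r\alpha$ multiplies the lower bound by at least $\min(r,1)$, and averaging proves (5) for $J$.

**Removal of the cutoff.** Let $\bar K^\eta$ be the matrix in (14) for $r=1$, so that $K^\eta(\alpha)=\langle r\bar K^\eta(r\alpha)\rangle$. We claim that

$$\bar K^\eta_{ab}(\alpha)=\delta_{ab}\,\frac\pi\eta\,e^{-|\alpha_a|/\eta+i\phi_a}+Z^\eta_{ab}(\alpha),\qquad |Z^\eta_{ab}(\alpha)|\le C(1+|\alpha|), \tag{A2}$$

and that

$$Z^\eta_{ab}(\alpha')\to\bar K_{ab}(\alpha)\quad\text{as }\eta\to0,\ \alpha'\to\alpha,\quad\text{provided }\alpha_a\alpha_b\ne0. \tag{A3}$$

If $\eta>\rho/2$, the bound follows from $|\bar K^\eta_{ab}|\le\pi/\eta$. If $\eta\le\rho/2$, move the contour to $\gamma$, where $|\chi_\eta|\le(4/3)^n$. The integral over $\gamma$ is $O(1+|\alpha|)$. The contour crosses the poles $E_l+is_l\eta$ of $\chi_\eta$, which contribute as follows:

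- If $a=b=l$, the contribution is $(\pi/\eta)\,e^{-|\alpha_l|/\eta+i\phi_l}\,[1+O(\eta(1+|\alpha|))]$.
- If exactly one of $a,b$ equals $l$, it is $O(e^{-|\alpha_l|/\eta})$.
- If neither equals $l$, it is $O(\eta)$.

This proves (A2). In the limit (A3), all pole contributions to $Z^\eta$ vanish, and the contour integral tends to $\bar K_{ab}(\alpha)$. If $\alpha_l=0$ for some $l\ne a,b$, the limiting integrand is regular at $E_l$, so the side of that indentation does not matter.

Now expand $\det K^\eta$ in the diagonal terms of (A2). Let $B$ be the set of indices for which the diagonal term is not chosen. For each $a\notin B$, write that term as an average over its own copy $r_a$ of the residue, and substitute $\alpha_a=\eta t_a/r_a$. Then

$$\frac{\pi r_a}{\eta}\,e^{-r_a|\alpha_a|/\eta}\,d\alpha_a=\pi e^{-|t_a|}\,dt_a .$$

By (5) and (A2), the integrand of (14) is bounded, uniformly in $\eta$ and $r_a$, by

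$$C\exp\Big(-\sum_{a\notin B}|t_a|-\kappa\Big(\sum_{b\in B}|\alpha_b|\Big)^{1/n}\Big).$$

Dominated convergence and (A3) show that $M(E,y)$ equals the right side of (17) with $c\sum_b\alpha_b$ replaced by $\sum_by_b\alpha_b$. The same bound shows that this expression is continuous in $(E,y)$.

**Higher rank.** Two changes are needed in Section VIII. First, the factor $\min(r,1)$ in the lower bound becomes $\min(|\alpha|/\|T\|,1)$. Its mean is continuous and positive on the sphere $\|T\|=1$ by the assumption on $v$, so (5) holds with $\|T\|$ in place of $|\alpha|$. Second, for $a\notin B$ one rescales only the component of $T_a$ along $v_av_a^\dagger$, where $v_a$ is the copy of $v$ in the diagonal term. This produces the factor $|u_a^\dagger v_a|^2/|v_a|^2\le1$. The other components of $T_a$ are integrated together with the $T_b$, $b\in B$. Dominated convergence then gives (36) and its joint continuity.
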